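# Undecidability of Sequential Uniformization for Automatic Relations over Infinite Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequential transducer uniformizes a relation if it maps every word of the domain to a related word. For automatic relations, the existence of such a transducer is known to be decidable over finite words, and over infinite words if the domain is total. We show that over infinite words the general problem is $\Pi^1_1$-complete. It is undecidable even for relations that are recognized by deterministic Büchi automata and whose domain misses a single word.

## 1 Introduction

This paper is about the synthesis of finite-state programs from automatic relations over infinite words. A relation is automatic if it is accepted by a finite automaton that reads an input word and an output word synchronously. A uniformization selects a related output for every input in the domain. We ask for a uniformization computed by a sequential transducer, that is, by a deterministic finite automaton that answers each input letter with a finite, possibly empty, output word. These transducers model the streaming algorithms that use constant memory.

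The case of transducers that write exactly one letter per step is Church's problem, which was solved by Büchi and Landweber (1969). Hosch and Landweber (1972) extended the solution to transducers with bounded delay. For relations with total domain, Holtmann et al. (2012) proved that bounded delay suffices whenever there is a continuous uniformization. Sequential uniformization is therefore decidable for total domains.

Over finite words, no assumption on the domain is needed. Carayol and Löding (2014) showed that uniformization by subsequential transducers is decidable for automatic relations and undecidable for rational relations. Filiot et al. (2016) extended decidability to finite-valued and to deterministic rational relations. Löding and Winter (2023) studied the variant in which a regular control language prescribes how the transducer interleaves reading and writing. They proved this variant undecidable for automatic relations.

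Over infinite words, partial domains arise as soon as a specification makes assumptions about its input, for instance that some event eventually occurs. A transducer may wait for such an event, so its delay can be unbounded. Filiot and Winter (2021) showed that it is decidable whether an automatic relation with arbitrary domain has a *computable* uniformization. They also showed that deterministic two-way transducers suffice for this, and that unbounded memory can be necessary. For relations that are functions, sequentiality was characterized by Béal and Carton (2004). These results leave open whether one can decide the existence of a sequential uniformization for an automatic relation with arbitrary domain. To our knowledge, this question has not been answered before.

We answer it negatively. The problem is $\Pi^1_1$-complete (Theorem 9), so neither its positive nor its negative instances are recursively enumerable. Moreover, the decidability result for total domains fails once a single word is removed from the domain (Theorem 15). Both results hold for first-order definable relations, and hence for specifications in linear temporal logic. They also hold under the promise that a computable uniformization exists.

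Our starting point is the undecidability proof of Löding and Winter (2023, Section 3.3). There, the uniformizer is forced to write a configuration of a Turing machine while it reads another one, so that a synchronous automaton can compare data from distant parts of the input. The control language fixes the timing, and a deviation is exposed by ending the input right after it. We have no control language, and an infinite input cannot end. Instead, we let the input become constant, which turns out to constrain the timing as well. The transducer keeps the freedom to change its speed and to insert short pieces of spurious output, and most of our work deals with this freedom. The overall shape of the reductions, in which either a copying transducer succeeds or no transducer does, goes back to Carayol and Löding (2014).

Section 2 fixes the terminology. Section 3 states the problem, gives an overview, and proves the lemma shared by both reductions. Section 4 contains the reductions.

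## 2 Preliminaries

**Words, relations, and uniformizations.** We write $\Sigma^*$ and $\Sigma^\omega$ for the sets of finite and infinite words over an alphabet $\Sigma$. Positions are numbered from $0$, and $x[i]$ is the letter of $x$ at position $i$. The *domain* $\mathrm{dom}(R)$ of $R\subseteq\Sigma^\omega\times\Gamma^\omega$ is its projection to the first component. It is *total* if it equals $\Sigma^\omega$.

A *uniformization* of $R$ is a function $f\colon\mathrm{dom}(R)\to\Gamma^\omega$ whose graph is contained in $R$. It is *computable* if some algorithm, reading $x\in\mathrm{dom}(R)$ letter by letter, writes $f(x)$ letter by letter.

**Automatic relations.** We identify a pair $(x,y)$ with the word $(x[0],y[0])(x[1],y[1])\cdots$. A relation is *automatic* if the corresponding language is accepted by a Büchi automaton. Automatic relations are effectively closed under Boolean operations and projection, and are accepted by deterministic parity automata. A language defined in first-order logic with the order on positions can be effectively translated into a Büchi automaton and into linear temporal logic. See Thomas (1997) for these facts.

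**Transducers.** A *sequential transducer* is a tuple $\mathcal T=(Q,\Sigma,\Gamma,q_{\mathrm{in}},\delta,\mathit{out})$ with a finite state set $Q$, an initial state $q_{\mathrm{in}}$, and functions $\delta\colon Q\times\Sigma\to Q$ and $\mathit{out}\colon Q\times\Sigma\to\Gamma^*$. We extend $\delta$ to finite words, and $\mathit{out}$ to finite and infinite words, in the usual way. We write $\mathcal T(x)$ for $\mathit{out}(q_{\mathrm{in}},x)$.

The transducer *uniformizes* $R$ if, for every $x\in\mathrm{dom}(R)$, the word $\mathcal T(x)$ is infinite and $(x,\mathcal T(x))\in R$. Nothing is required for other inputs. One could add a parity condition that rejects them, and this would not affect our results.

The transducer is *synchronous* if each transition writes exactly one letter. It has *finite lag* on $R$ if the difference between $|u|$ and $|\mathcal T(u)|$ is bounded over all prefixes $u$ of words in $\mathrm{dom}(R)$.

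**Theorem 1** (Büchi and Landweber, 1969; Holtmann et al., 2012). *Let $R$ be an automatic relation with total domain.*

1. *It is decidable whether a synchronous transducer uniformizes $R$.*
2. *$R$ has a continuous uniformization iff a sequential transducer with finite lag uniformizes it, and this is decidable.*

**Undecidable problems.** A nondeterministic Turing machine is *recurrent* if it has an infinite computation from the empty tape that visits the initial state infinitely often. For the classes $\Sigma^1_1$ and $\Pi^1_1$, see Rogers (1967).

**Theorem 2** (Harel, 1986). *The set of recurrent Turing machines is $\Sigma^1_1$-complete.*

A *tile* $t$ has four colors $\mathit{left}(t)$, $\mathit{right}(t)$, $\mathit{top}(t)$, and $\mathit{bottom}(t)$. A set of tiles *tiles a torus* if, for some $m,n\ge1$, its tiles can be assigned to the points of $\mathbb Z_m\times\mathbb Z_n$ so that adjacent sides have equal colors.

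**Theorem 3** (Gurevich and Koryakov, 1972). *It is undecidable whether a given finite set of tiles tiles a torus.*

## 3 Uniformization problems

We first illustrate the effect of a partial domain. Examples of this kind appear in Filiot and Winter (2021).

**Example 4.** Let $\Sigma=\{\diamond,a,b\}$ and $\Gamma=\{a,b\}$. With $k\ge0$ and $y,z\in\Gamma^\omega$, consider the automatic relations
$$R_1=\{(\diamond^kz,\,y)\mid y[0]=z[0]\},\qquad R_2=\{(\diamond^kz,\,z[0]^kz)\}.$$
A uniformizer of either relation cannot write anything while it reads $\diamond^k$, so it does not have finite lag. The transducer that erases $\diamond$ and copies the other letters uniformizes $R_1$.

The relation $R_2$ is a function that can be computed with one counter. No sequential transducer computes it: two words $\diamond^k\ne\diamond^{k'}$ lead to the same state, and then $\diamond^kab^\omega$ and $\diamond^{k'}ab^\omega$ receive the same output.

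**Definition 5** (Sequential uniformization problem). Given a Büchi automaton for a relation $R\subseteq\Sigma^\omega\times\Gamma^\omega$, the *sequential uniformization problem* asks whether some sequential transducer uniformizes $R$.

### 3.1 Overview and simple results

| uniformizer | total domain | domain misses one word | arbitrary domain |
|---|---|---|---|
| synchronous | dec. (Thm. 1) | dec. | dec. (Prop. 6) |
| sequential, finite lag | dec. (Thm. 1) | dec. | dec. (Prop. 6) |
| sequential | dec. (Thm. 1) | **undec. (Thm. 15)** | **$\Pi^1_1$-complete (Thm. 9)** |
| computable | dec. (Thm. 1) | dec. | dec. (Filiot and Winter, 2021) |

*Table 1: Uniformization of automatic relations over infinite words. The new results are in bold.*

In the first column of Table 1, the last three problems coincide by Theorem 1, because computable functions are continuous. The entries without a reference are special cases of the entry to their right. The first two rows reduce to total domains by a routine argument.

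**Proposition 6.** *It is decidable whether an automatic relation is uniformized by a synchronous transducer, and whether it is uniformized by a sequential transducer with finite lag.*

*Proof.* Let $R'=R\cup((\Sigma^\omega\setminus\mathrm{dom}(R))\times\Gamma^\omega)$. This relation is automatic and has total domain. The relations $R$ and $R'$ have the same synchronous uniformizers, and a uniformizer of $R'$ with finite lag is also one of $R$.

Conversely, let $\mathcal T$ uniformize $R$ with finite lag. Follow $\mathcal T$ as long as the input read is a prefix of a word in $\mathrm{dom}(R)$. Once it is not, write a fixed letter forever. The bound on the lag makes every output infinite, so this defines a continuous uniformization of $R'$. Both claims now follow from Theorem 1. ∎

**Proposition 7.** *The sequential uniformization problem is in $\Pi^1_1$.*

*Proof.* Using deterministic parity automata for $R$ and $\mathrm{dom}(R)$, the statement "if $x\in\mathrm{dom}(R)$, then $\mathcal T(x)$ is infinite and $(x,\mathcal T(x))\in R$" is arithmetical in $x$. Quantifying universally over $x$ gives a $\Pi^1_1$ statement. The existential quantifier over $\mathcal T$ is a number quantifier, and $\Pi^1_1$ is closed under these. ∎

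### 3.2 Forcing a transducer to copy

Our relations demand that the output be constant from the position at which the input becomes constant. A transducer never knows whether this position has been reached. It must therefore reproduce every long run of a letter, and it must not get ahead of its input.

**Lemma 8.** *Let $B\subseteq\Sigma$ have at least two letters, let $\mathcal T$ be a sequential transducer with output alphabet $B$, and let $U\subseteq\Sigma^*$ satisfy $UB\subseteq U$. Assume that for all $u\in U$ and $b\in B$, the word $\mathcal T(ub^\omega)$ is infinite and has the letter $b$ at every position $i\ge|u|$.*

*Then $|\mathcal T(u)|\le|u|$ for all $u\in U$. Moreover, there is $K\ge1$ such that the following hold for every state $q$ reached by a word from $U$.*

1. *$|\mathit{out}(q,v)|\le|v|+K$ for all $v\in B^*$.*
2. *For all $b\in B$, the word $\mathit{out}(q,b^\omega)$ is infinite and has the letter $b$ at every position $i\ge K$.*

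*Proof.* If $|\mathcal T(u)|>|u|$, then the output letter at position $|u|$ is fixed once $u$ has been read. Appending $b^\omega$ for a different letter $b$ contradicts the assumption.

For every state $q$ in question, choose $u_q\in U$ leading to $q$, and let $K\ge1$ bound all $|u_q|$. The word $\mathit{out}(q,v)$ is a suffix of $\mathcal T(u_qv)$, which has length at most $K+|v|$. This gives Item 1. The word $\mathit{out}(q,b^\omega)$ is a suffix of $\mathcal T(u_qb^\omega)$, which gives Item 2. ∎

## 4 Undecidability results

### 4.1 Arbitrary domains

**Theorem 9.** *The sequential uniformization problem is $\Pi^1_1$-complete. Hardness holds for first-order definable relations that have a computable uniformization.*

The idea is that a transducer which copies with a delay acts as a queue. A piece of data first appears on the output tape, which we view as writing it to the queue. It later appears on the input tape, which we view as reading it. The relation forbids the queue behaviors that describe a recurrent computation.

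**Queues.** The *actions* over an alphabet $A$ are the *writes* $!a$ and the *reads* $?a$ for $a\in A$. In a sequence of actions, we number the writes and the reads separately, starting from $0$. An infinite sequence is *valid* if it has infinitely many reads and, for every $d$, read number $d$ comes after write number $d$ and carries the same letter.

The next lemma is the standard simulation of a Turing machine by a queue (see Brand and Zafiropulo, 1983), with a marker added so that prefixes can be ignored.

**Lemma 10.** *From a nondeterministic Turing machine $\mathcal M$ one can construct an alphabet $A$ and a first-order definable language $L$ of infinite action sequences over $A$. Every sequence in $L$ starts with two writes, and the following are equivalent.*

1. *$\mathcal M$ is recurrent.*
2. *$L$ contains a valid sequence.*
3. *Some valid sequence has a suffix in $L$.*

*Proof.* Write configurations as $\alpha q\beta$, with the head on the first letter of $\beta$. An empty tape cell is appended when the head leaves the right end. Hence a successor $c'$ of a configuration $c$ has length $|c|$ or $|c|+1$.

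The *step* from $c$ to $c'$ alternately reads a letter of $c\#$ and writes a letter of $c'\#$. It starts with a read, and it ends with one more write if $c'$ is longer. Let $I$ be the set of words $?a\,!a$ for tape letters $a$. The set of steps is a finite union of languages $I^*v$ and $I^*vI^*v'$ with fixed words $v,v'$, so it is first-order definable. Each step contains $!\#$ exactly once, at its end.

Let $c_0$ be the initial configuration. Let $L_0$ consist of the sequences that write $c_0\#$, continue with infinitely many steps, and read the initial state infinitely often. This language is first-order definable. In a valid sequence from $L_0$, each step reads the configuration written just before it, so the sequence describes a recurrent computation. Conversely, each recurrent computation yields a valid sequence in $L_0$.

With a new letter $s$, let $L=\;!s\,!s\,?s\,?s\,L_0$. Then Items 1 and 2 are equivalent, and Item 2 implies Item 3. Suppose a valid sequence has a suffix in $L$. The first four actions of this suffix include the last write and the last read of $s$ in the whole sequence. By validity, these two actions have the same number. So equally many writes and reads have occurred after the four actions, and the rest is a valid sequence in $L_0$. This gives Item 1. ∎

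**The relation.** Fix $\mathcal M$, $A$, and $L$ as in Lemma 10. We add a *blank* $\square$ and a *waiting letter* $\diamond$. The output alphabet is $B=A\cup\{\square\}$, and the input alphabet is $\Sigma=B\cup\{\diamond\}$.

A *cell* of a word is a maximal interval of positions that all carry the same letter from $A$. An input $x$ is *spaced* if it has infinitely many cells and a blank occurs between any two of them.

For a pair $(x,y)$, we obtain the action sequence $\mathit{act}(x,y)$ by scanning the positions from left to right. At each position, we first record $!a$ if a cell of $y$ with letter $a$ begins there. We then record $?a$ if a cell of $x$ with letter $a$ begins there.

The relation $R_{\mathcal M}$ contains $(x,y)\in\Sigma^\omega\times B^\omega$ iff $x$ has infinitely many letters from $B$ and the following hold.

- **(R1)** For all $i$ and all $b\in B$, if the suffix of $x$ starting at position $i$ is in $\diamond^*b^\omega$, then $y[i]=b$.
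- **(R2)** If $x$ is spaced, then infinitely many cells of $x$ have no cell of $y$ as a proper subset.
- **(R3)** If $x$ is spaced, then no suffix of $\mathit{act}(x,y)$ is in $L$.

Condition (R1) forces a uniformizer to copy, and (R2) will prevent it from inventing cells. All conditions are first-order definable. For (R3), note that each position contributes at most two actions, which are determined by the letters at this position and the preceding one.

**Lemma 11.**

1. *The domain of $R_{\mathcal M}$ consists of all words with infinitely many letters from $B$, and $R_{\mathcal M}$ has a computable uniformization.*
2. *If $\mathcal M$ is not recurrent, then $R_{\mathcal M}$ is uniformized by the one-state transducer that erases $\diamond$ and copies all other letters.*

*Proof.* Let $x$ have infinitely many letters from $B$.

For Item 1, obtain $y$ by replacing each $\diamond$ in $x$ with the next letter from $B$. This is computable with one counter, and (R1) holds. If $x$ is spaced, the cells of $y$ are the cells of $x$, each extended over the waiting letters directly before it. So (R2) holds. Writes and reads alternate in $\mathit{act}(x,y)$, so (R3) holds as well.

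For Item 2, obtain $y$ by erasing $\diamond$ from $x$. If $x=u\diamond^kb^\omega$, then $y$ has the letter $b$ at every position from $|u|$ on, which gives (R1). Now let $x$ be spaced. The $d$th cell of $y$ has the same letter and length as the $d$th cell of $x$, and it begins no later. Hence $\mathit{act}(x,y)$ is valid, and (R3) follows from Lemma 10.

Suppose (R2) fails, so every cell of $x$ from some index $c_0$ on properly contains a cell of $y$. Among these cells of $x$, choose a shortest one, with index $c$. It properly contains the $d$th cell of $y$ for some $d$. The $d$th cell of $x$ begins no earlier than the $d$th cell of $y$, so $d\ge c\ge c_0$. It is also shorter than the $c$th cell of $x$, a contradiction. ∎

**The behavior of a uniformizer.** For the converse, fix any sequential transducer $\mathcal T$ that uniformizes $R_{\mathcal M}$. By (R1), Lemma 8 applies with $U=\Sigma^*$ and yields a constant $K$.

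We also have $|\mathcal T(u\diamond^k)|\le|u|$ for all $u$ and $k$. Otherwise the output at position $|u|$ would be fixed after reading $u\diamond^k$, and appending $b^\omega$ for a different letter $b$ would violate (R1). After increasing $K$, we may thus assume that
$$|\mathit{out}(q,\diamond^k)|\le K\qquad\text{for all reachable }q\text{ and all }k.$$

Let $p=|Q|!$. After reading any letter $p$ times, the transducer is on a cycle for that letter, and the length of this cycle divides $p$. Choose a multiple $N$ of $p$ such that
$$N>p+3K\qquad\text{and}\qquad|\mathit{out}(q,b^N)|>K\ \text{ for all reachable }q\text{ and all }b\in B.$$
This is possible by Lemma 8. Put $\Theta=2N+3K$, so that $p+K\le\Theta$.

A *segment* for $a\in A$ is a word $\diamond^{kp}a^N\square^N$ with $k\ge1$. A *preamble* is $\square^N$ followed by finitely many segments. A *rest state* is a state reached by a preamble. The output on a preamble ends with $\square$. Every rest state $q$ has the following two properties.

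- **(F1)** Reading $\square^p$ from $q$ leads back to $q$ and writes a word from $\square^+$ of length at most $p+K$.
- **(F2)** Reading a segment for $a$ from $q$ leads to a rest state $q\cdot a$ and writes a word $\theta(q,a)$, neither of which depends on $k$. We have $|\theta(q,a)|\le\Theta$ and
$$\theta(q,a)=\alpha\,\beta a^i\,\gamma\,\square^j\qquad\text{with }|\alpha|,|\beta|,|\gamma|\le K\text{ and }i,j\ge1.$$

For (F1), note that $q$ lies on a cycle for $\square$. So $\mathit{out}(q,\square^\omega)$ is the infinite repetition of $\mathit{out}(q,\square^p)$, and Lemma 8 applies.

For (F2), the cycle for $\diamond$ writes nothing, because the output on $\diamond^*$ is bounded. This gives the independence of $k$. The words $\alpha$, $\beta a^i$, and $\gamma\square^j$ are the outputs on $\diamond^{kp}$, $a^N$, and $\square^N$. Their forms and lengths follow from Lemma 8 and the choice of $N$.

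One cell of $\theta(q,a)$ contains the displayed factor $a^i$. We call every other cell *spurious*. A spurious cell lies within $\alpha\beta$ or within $\gamma$, so its length is at most $2K$. We call $\theta(q,a)$ *clean* if it has no spurious cell.

**Placing the output.** Let $u$ be a preamble leading to a state $q_0$, and let $a_0a_1\cdots\in A^\omega$. Put $q_{d+1}=q_d\cdot a_d$ and $\theta_d=\theta(q_d,a_d)$. We consider inputs
$$x=u\prod_{d\ge0}\square^{j_dp}\,\diamond^{k_dp}\,a_d^N\,\square^N\qquad(j_d\ge0,\ k_d\ge1).\tag{$*$}$$
They are spaced. By (F1) and (F2), the word $\mathcal T(x)$ consists of $\mathcal T(u)$ followed by $\theta_0,\theta_1,\dots$, with only blanks inserted between these words. Since $\mathcal T(u)$ and all $\theta_d$ end with a blank, their cells are exactly the cells of $\mathcal T(x)$.

Let $X_d$ be the position in $x$ at which $a_d^N$ begins. Let $Y_d$ be the position in $\mathcal T(x)$ at which $\theta_d$ begins. Increasing $k_d$ moves the later input to the right and leaves the output unchanged, while increasing $j_d$ moves $\theta_d$ to the right. This lets us control the alignment of the two tapes.

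**Lemma 12.** *Let $r\colon\mathbb N\to\mathbb N$ be non-decreasing and unbounded, with $r(d)\le d$ for all $d$. Let $h$ be an integer with $|h|\le\Theta$. The numbers $j_d$ and $k_d$ in $(*)$ can be chosen so that:*

1. *$Y_d+2\Theta\le X_{r(d)}$ for all $d$;*
2. *if $d\ge1$ and $r(d-1)<r(d)$, then $0\le Y_d-(X_{r(d)-1}+h)<p+K$.*

*Proof.* Each set $G_c=r^{-1}(c)$ is a finite, possibly empty, interval. Put $k_c=(|G_c|+3)\Theta$. Whatever the numbers $j_d$ are, we then have
$$X_0\ge|u|+k_0\qquad\text{and}\qquad X_c\ge X_{c-1}+k_c\quad(c\ge1).$$
We set $j_d=0$ unless $d\ge1$ and $r(d-1)<r(d)$, and treat the non-empty sets $G_c$ in increasing order.

We have $0\in G_0$ and $Y_0=|\mathcal T(u)|\le|u|$. So every $d\in G_0$ satisfies $Y_d\le|u|+(|G_0|-1)\Theta$, which gives Item 1 for $G_0$.

Now let $c\ge1$ and $d=\min G_c$. Since $c-1<d$, the position $X_{c-1}$ is determined by the choices already made. By Item 1 for $d-1$, the output up to the end of $\theta_{d-1}$ has length at most
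$$X_{r(d-1)}-\Theta\le X_{c-1}+h.$$
By (F1), each further block $\square^p$ adds between $1$ and $p+K$ output letters. Choose the least $j_d$ for which $Y_d\ge X_{c-1}+h$. Then Item 2 holds, and in particular $Y_d\le X_{c-1}+2\Theta$. For every $d'\in G_c$ we obtain
$$Y_{d'}+2\Theta\le Y_d+(|G_c|+1)\Theta\le X_{c-1}+k_c\le X_c.$$
This is Item 1 for $G_c$. ∎

We use Lemma 12 twice. The first application shows that spurious cells cannot recur. Consider the finite graph whose vertices are the rest states, with an edge $(q,a)$ from $q$ to $q\cdot a$ for each $a\in A$.

**Lemma 13.** *If the edge $(q,a)$ lies on a cycle, then $\theta(q,a)$ is clean.*

*Proof.* Suppose a spurious cell begins at position $o<\Theta$ of $\theta(q,a)$. Let $u$ be a preamble leading to $q$. Let $a_0a_1\cdots$ repeat a cycle of length $\ell$ that starts with the edge $(q,a)$. Then $\theta_d=\theta(q,a)$ whenever $\ell$ divides $d$.

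Apply Lemma 12 with $r(d)=\lfloor d/\ell\rfloor$ and $h=-o$. For every $c\ge0$, Item 2 for $d=(c+1)\ell$ shows that the spurious cell of $\theta_d$ begins in the interval $[X_c,X_c+p+K)$. Its length is at most $2K$, and $N>p+3K$. Hence it is a proper subset of the cell $[X_c,X_c+N)$ of $x$. This holds for every cell of $x$ after $u$, contradicting (R2). ∎

The second application reproduces an arbitrary valid sequence.

**Lemma 14.** *The machine $\mathcal M$ is not recurrent.*

*Proof.* Otherwise, Lemma 10 gives a valid sequence $\sigma\in L$. For any $a\in A$, the sequence $\sigma'=\;!a\,?a\,\sigma$ is valid too. Let $a_d$ be the letter of write number $d$ in $\sigma'$, and let $r(d)$ be the number of reads before this write. By validity, $r$ is non-decreasing and unbounded, and $r(d)\le d$. Moreover, $r(d)\ge1$ for $d\ge1$.

Choose a strongly connected component of the graph of rest states that no edge leaves, and a preamble $u$ leading into it. Every edge in this component lies on a cycle. By Lemma 13, each $\theta_d$ therefore has exactly one cell, and its letter is $a_d$.

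Apply Lemma 12 with $r$ and $h=1$. By Item 1, the cell of $\theta_d$ begins before $X_{r(d)}$. For $d\ge1$, it begins after $X_{r(d)-1}$, by Item 2 applied to the least index with the same value of $r$. Thus the cells of the words $\theta_d$ and the cells $[X_d,X_d+N)$ begin in exactly the order given by $\sigma'$.

All cells of $u$ and of $\mathcal T(u)$ begin before $X_0$, since $|\mathcal T(u)|\le|u|$. The actions recorded after position $X_0$ hence form the sequence $\sigma$. This contradicts (R3). ∎

*Proof of Theorem 9.* By Lemmas 11 and 14, some sequential transducer uniformizes $R_{\mathcal M}$ iff $\mathcal M$ is not recurrent. Theorem 2 gives $\Pi^1_1$-hardness, and Proposition 7 gives the upper bound. The relation is first-order definable, and it has a computable uniformization by Lemma 11. ∎

### 4.2 Domains that miss a single word

The previous reduction uses infinitely many waiting phases. For undecidability, one waiting phase at the start of the input is enough.

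**Theorem 15.** *The sequential uniformization problem is undecidable for relations that are given by deterministic Büchi automata and have a domain of the form $\Sigma^\omega\setminus\{\diamond^\omega\}$ with $\diamond\in\Sigma$. This holds even if the relations are first-order definable and have a computable uniformization.*

Here we do not exclude spurious output. Instead, the relation inspects the output at only one position per input cell. The price is that an input can have cells whose copies are never inspected. Against a copying transducer this can happen only finitely often, because the delay leaves bounded room. Arguments of this type are familiar from unreliable counter machines (Mayr, 2003).

A *helix system* consists of an alphabet $A$, a map $\pi\colon A\to\{0,1\}$, and relations $H,V\subseteq A\times A$ such that:

- $\pi(a)\ne\pi(a')$ for all $(a,a')\in H$;
- $\pi(a)=\pi(a')$ and $a\ne a'$ for all $(a,a')\in V$.

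A *solution* consists of a number $m\ge1$ and a word $a_0a_1\cdots\in A^\omega$ with $(a_c,a_{c+1})\in H$ and $(a_c,a_{c+m})\in V$ for all $c$.

**Lemma 16.** *It is undecidable whether a helix system with $|A|\ge2$ has a solution.*

*Proof.* Given a non-empty finite set of tiles, let $A$ consist of the tuples $(t,f,\rho,\kappa)$, where $t$ is a tile, $f$ is a color, and $\rho,\kappa\in\{0,1\}$. The map $\pi$ returns $\kappa$.

A pair of letters $(t,f,\rho,\kappa)$, $(t',f',\rho',\kappa')$ is in $H$ if $\kappa\ne\kappa'$ and one of the following holds:

- $\rho=\rho'$, $f=f'$, and $\mathit{right}(t)=\mathit{left}(t')$;
- $\rho\ne\rho'$, $\mathit{right}(t)=f$, and $f'=\mathit{left}(t')$.

The pair is in $V$ if $\mathit{top}(t)=\mathit{bottom}(t')$, $\rho\ne\rho'$, and $\kappa=\kappa'$.

Suppose the tiles tile a torus. By doubling, we may assume that its width $m$ is even. List its rows one after another, forever. Annotate each tile with the left color of the first tile in its row, the parity of the row in this list, and the parity of its column. The result is a solution.

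Conversely, take a solution, and call $c$ a *break* if $a_c$ and $a_{c+1}$ differ in the component $\rho$. By the definition of $V$, breaks exist, and $c$ is a break iff $c+m$ is. Let $c<c'$ be consecutive breaks. For each $j\ge0$, the tiles at positions $c+jm+1,\dots,c'+jm$ form a row that matches horizontally, including from its last tile to its first. The rows for $j$ and $j+1$ match vertically. Two of these rows are equal, so the tiles tile a torus. Theorem 3 completes the proof. ∎

*Proof of Theorem 15.* Given a helix system with $|A|\ge2$, let $\Sigma=A\cup\{\diamond\}$ and define $R\subseteq\Sigma^\omega\times A^\omega$ as follows.

The word $\diamond^\omega$ is related to no output. A word in which $\diamond$ occurs after a letter from $A$ is related to every output. For $x=\diamond^kz$ with $z\in A^\omega$, we let $(x,y)\in R$ iff the following hold.

- **(S1)** $y[0]=z[0]$.
- **(S2)** If $x$ has a last cell, then $y[i]=x[i]$ for every position $i$ of this cell.
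- **(S3)** If $x$ has infinitely many cells, with letters $a_0,a_1,\dots$ and first positions $X_0<X_1<\cdots$, then infinitely many $c$ satisfy $(a_c,a_{c+1})\notin H$ or $(a_c,y[X_c])\notin V$.

This relation is first-order definable. The output $z[0]^kz$ satisfies all three conditions, since $V$ is irreflexive. Hence the domain is $\Sigma^\omega\setminus\{\diamond^\omega\}$. A computable uniformization counts the initial waiting letters and then copies, replacing any later $\diamond$ by a fixed letter.

A deterministic Büchi automaton for $R$ moves to an accepting sink when $\diamond$ follows a letter from $A$. Apart from this, it visits accepting states only after it has verified (S1), and only at two kinds of positions:

- those at which it detects a violation of $H$ or $V$ as in (S3);
- those at which $y$ has agreed with $x$ on the whole current cell so far.

If $x$ has a last cell, there are infinitely many such positions iff (S2) holds. If $x$ has infinitely many cells, then a position of the second kind implies a violation of $V$ in its cell, because $V$ is irreflexive. So there are infinitely many such positions iff (S3) holds.

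By Lemma 16, it remains to show that a sequential transducer uniformizes $R$ iff the system has no solution.

**The system has no solution.** Take the transducer that erases the initial waiting letters and then copies, replacing any later $\diamond$ by a fixed letter. On $x=\diamond^kz$ it writes $y=z$, so $y[i]=x[i+k]$. Conditions (S1) and (S2) hold.

Suppose (S3) fails. Let $g(c)$ be the index of the cell of $x$ that contains position $X_c+k$. The function $g$ is non-decreasing, and $c\le g(c)\le c+k$. For all large $c$ we have $(a_c,a_{c+1})\in H$ and $(a_c,a_{g(c)})\in V$, and hence
$$\pi(a_{g(c)})=\pi(a_c)\ne\pi(a_{c+1})=\pi(a_{g(c+1)}).$$
Thus $g(c+1)>g(c)$ for all large $c$. The bounded sequence $g(c)-c$ is therefore eventually non-decreasing, and so eventually equal to a constant $m$. We have $m\ge1$ because $V$ is irreflexive. A suffix of $a_0a_1\cdots$ is then a solution, a contradiction.

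**The system has a solution.** Let $m$ and $a_0a_1\cdots$ be a solution, and suppose $\mathcal T$ uniformizes $R$. By (S1), we have $\mathcal T(\diamond^k)=\varepsilon$ for all $k$. By (S2), Lemma 8 applies with $B=A$ and $U=\diamond^*A^*$, and yields a constant $K$.

Put $N=3K+1$ and $k=mN+3K$. We construct an input
$$x=\diamond^k\,a_0^{n_0}a_1^{n_1}\cdots$$
with all $n_d\ge N$. Since $H$ is irreflexive, its cells are the displayed runs. Let $X_d$ be the first position of cell $d$, and let $O_d$ be the length of the output written before this cell is read.

For $d<m$, let $n_d=N$. For $d\ge m$, let $n_d$ be the least number $\ge N$ for which $O_{d+1}>X_{d-m}$. It exists by Item 2 of Lemma 8. We claim that
$$O_d+K\le X_{d-m}\qquad\text{for all }d\ge m.\tag{$**$}$$

Call an index $e\ge m$ *fresh* if $e=m$ or $n_{e-1}>N$. We first show that every fresh $e$ satisfies $O_e+2K\le X_{e-m}$. For $e=m$, Item 1 of Lemma 8 gives $O_m\le mN+K=X_0-2K$. For a fresh $e>m$, the minimality of $n_{e-1}$ implies that the output has length at most $X_{e-1-m}$ before the last letter of cell $e-1$ is read. This letter adds at most $K+1$ output letters, so
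$$O_e\le X_{e-1-m}+K+1\le X_{e-m}-N+K+1=X_{e-m}-2K.$$

For arbitrary $d\ge m$, let $e\le d$ be the largest fresh index. The cells $e,\dots,d-1$ have length exactly $N$. Applying Item 1 of Lemma 8 once, to their concatenation, gives
$$O_d\le O_e+(d-e)N+K\le X_{e-m}+(d-e)N-K\le X_{d-m}-K.$$
This proves $(**)$.

By $(**)$ and the choice of $n_d$, the output letter at position $X_{d-m}$ is written while cell $d$ is read, and it is not among the first $K$ letters written there. By Item 2 of Lemma 8, it equals $a_d$. Hence $\mathcal T(x)[X_c]=a_{c+m}$ for all $c$. No index $c$ is then as required in (S3), a contradiction. ∎

## 5 Conclusion

We have shown that sequential uniformization of automatic relations over infinite words is $\Pi^1_1$-complete, and that removing one word from a total domain already makes it undecidable. This contrasts with finite words, where a transducer can postpone its output until the input ends, and with computable uniformization, where an algorithm can keep track of its delay.

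In the positive instances of the two reductions, one and two states suffice, respectively. The lower bounds therefore persist when the number of states is bounded in advance. They also apply to every class that effectively contains the automatic relations, such as the deterministic rational relations over infinite words.

Two questions remain. We have not determined the exact degree of the problem for domains that miss a single word. We also do not know whether it is decidable for relations given by deterministic weak automata, which cannot express the conditions (R1) and (S2) on which our reductions rest.

## References

M.-P. Béal and O. Carton. Determinization of transducers over infinite words: The general case. *Theory of Computing Systems*, 37(4), 2004.

D. Brand and P. Zafiropulo. On communicating finite-state machines. *Journal of the ACM*, 30(2), 1983.

J. R. Büchi and L. H. Landweber. Solving sequential conditions by finite-state strategies. *Transactions of the American Mathematical Society*, 138, 1969.

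A. Carayol and C. Löding. Uniformization in automata theory. In *Logic, Methodology and Philosophy of Science, Proceedings of the 14th International Congress*. College Publications, 2014.

E. Filiot, I. Jecker, C. Löding, and S. Winter. On equivalence and uniformisation problems for finite transducers. In *ICALP*, 2016.

E. Filiot and S. Winter. Synthesizing computable functions from rational specifications over infinite words. In *FSTTCS*, 2021.

Yu. Gurevich and I. Koryakov. Remarks on Berger's paper on the domino problem. *Siberian Mathematical Journal*, 13, 1972.

D. Harel. Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. *Journal of the ACM*, 33(1), 1986.

M. Holtmann, Ł. Kaiser, and W. Thomas. Degrees of lookahead in regular infinite games. *Logical Methods in Computer Science*, 8(3), 2012.

F. A. Hosch and L. H. Landweber. Finite delay solutions for sequential conditions. In *ICALP*, 1972.

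C. Löding and S. Winter. Resynchronized uniformization and definability problems for rational relations. *Discrete Mathematics and Theoretical Computer Science*, 25(2), 2023. arXiv:2104.12508.

R. Mayr. Undecidable problems in unreliable computations. *Theoretical Computer Science*, 297, 2003.

H. Rogers. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.

W. Thomas. Languages, automata, and logic. In *Handbook of Formal Languages*, volume 3. Springer, 1997.
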